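\documentclass{amsart}
\usepackage{amssymb,stmaryrd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Esp}{\mathbf{Esp}}
\newcommand{\Rel}{\mathbf{Rel}_!}
\newcommand{\Fin}{\mathbf{Fin}_!}
\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\tout}{\mathsf{out}}
\newcommand{\tin}{\mathsf{in}}
\newcommand{\Z}{\mathbb{Z}_2}

\begin{document}

\title[From Generalized Species Back to Games]{From Generalized Species Back to Games:\\ Full Completeness by Dinaturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static models of the $\lambda$-calculus arise from game semantics by forgetting time, but they contain many morphisms that come from no strategy. We show that innocent strategies can be recognized inside the static model, with no added structure: they are the solutions of the dinaturality equation of their type.

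The first part of the paper concerns generalized species of structures. We prove that the families of species dinatural for strict maps are exactly the innocent strategies, and that those dinatural for all maps are exactly the total ones. A single instance of the equation, over the group of order two, already characterizes definability.

The second part concerns models without symmetries. The dinatural families of the relational model are the total innocent strategies, and those of Ehrhard's finiteness spaces are precisely the simply-typed $\lambda$-terms. We also obtain a description of the Hyland--Ong model of PCF that mentions neither plays nor causality.
\end{abstract}

\maketitle

\section{Introduction}

Linear logic has given semantics two ways of describing a program. A dynamic model records its interaction with the environment, move after move. A static model records only the resources consumed by a finished run. Clairambault, Olimpieri and Paquet \cite{COP25} connect the two by a cartesian closed pseudofunctor, which sends a concurrent strategy to a generalized species by forgetting its causal order.

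This paper goes in the opposite direction. It involves two models:
\begin{itemize}
\item \emph{Generalized species of structures} \cite{FGHW08}, where a program is a family of sets acted on by the symmetries of its resources.
\item \emph{Innocent strategies} \cite{HO00}, where a program is a deterministic set of views, or equivalently a possibly infinite B\"ohm tree.
\end{itemize}
Our main result reconstructs the second from the first. At every type we establish a bijection, compatible with composition,
\begin{equation}\label{eq:main}
\{\text{innocent strategies}\}\;\cong\;
\{\text{families of species dinatural for strict maps}\}/{\cong}\,.
\end{equation}

\subsection{Time and dinaturality}

Collapses of games onto static models have been studied since \cite{BDER97}; see \cite{Mel06,TO16,COP25}. Their targets are much larger than their images. A species may be non-deterministic, use a variable outside its scope, or feed the result of a call into the argument of that same call. It may also behave differently according to how often it is duplicated.

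We show that one classical equation excludes all of this. A simple type is a functor of mixed variance in its atoms, and every $\lambda$-term is dinatural for it \cite{BFSS90,GSS92}. At type $(o\to o)\to o\to o$, for example, dinaturality of a family $\eta$ reads
\[
h\,\big(\eta_X\,(g\circ h)\;x\big)\;=\;\eta_Y\,(h\circ g)\,(h\,x)
\qquad (h:X\to Y,\ \ g:Y\to X).
\]
It is essential here that $h$ ranges over \emph{non-linear} maps. Linear maps force $\eta$ to be built from axiom links. Maps that duplicate their argument then force these links to form a B\"ohm tree.

\subsection{Full completeness for static models}

A model is \emph{fully complete} when all its elements at definable types are denotations \cite{AJ94}. For static models, such theorems are known for multiplicative linear logic \cite{Loa94,BS96,Tan97} and for its extension with additives \cite{BHS05}. They usually derive axiom links from a uniformity condition, as we also do, and then use extra structure such as totality or coherence to prove the links correct.

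The closest result is due to Tsukada, Asada and Hirata \cite{TAH26}. They ask which intrinsic properties characterize the profunctors denoted by proofs or $\lambda$-terms. They answer for multiplicative linear logic with MIX, by imposing totality and a stability condition on stabilizer subgroups, and leave exponentials as an open question. We answer the question for $\lambda$-terms, with unrestricted duplication and erasure, and we need neither totality nor stability.

For the $\lambda$-calculus, definability has been characterized by Kripke logical relations \cite{JT93,OR95} and by realizability over the geometry of interaction \cite{AL05}. Other results start from syntax: \cite{BHP13} describes the sets of resource terms that are Taylor expansions, and \cite{Pis17} derives typability of a given term from its dinaturality. We know of no earlier theorem in which dinaturality alone gives definability at all simple types in a static model. The statement is sensitive to the model. Simpson \cite{Sim93} proved that dinaturality characterizes the least fixed point operator in many categories of domains, but not among continuous lattices.

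\subsection{The role of symmetries}

Symmetries enter the proof twice. They let us read the axiom links of a witness from its stabilizer. They also rule out causal cycles: when a run is duplicated, a cycle has to follow one of the two copies, and no such choice is invariant under their exchange. Without symmetries, \eqref{eq:main} is false (Example~\ref{ex:rel}).

\subsection{Outline of the paper and key contributions}

\subsubsection*{Full completeness for species}
Section~\ref{sec:review} reviews the two models, and Section~\ref{sec:dinat} computes the dinaturality equation. Section~\ref{sec:links} reduces it to an equation about axiom links. We solve that equation in Section~\ref{sec:time}, and obtain \eqref{eq:main} as Theorem~\ref{th:main}.

\subsubsection*{Models without symmetries}
Section~\ref{sec:rel} treats the relational model (Theorem~\ref{th:rel}) and finiteness spaces (Theorem~\ref{th:fin}). The results are as follows.
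\begin{center}
\begin{tabular}{lll}
\toprule
model & dinaturality for & solutions\\
\midrule
generalized species & strict maps & innocent strategies\\
generalized species & all maps & total innocent strategies\\
relations & all maps & total innocent strategies\\
finiteness spaces & all maps & simply-typed $\lambda$-terms\\
\bottomrule
\end{tabular}
\end{center}

\subsubsection*{Consequences for game semantics}
Section~\ref{sec:cons} shows that \eqref{eq:main} is an isomorphism of categories (Theorem~\ref{th:cat}), and derives the description of the game model of PCF.

\section{A Review of Species and Strategies}\label{sec:review}

In this section we fix concrete presentations of the two models, and recall how a strategy gives rise to a species.

\subsection{Generalized species}

We identify each groupoid with its opposite by inverting morphisms, and we do not distinguish equivalent groupoids. A \textbf{species on} a groupoid $E$ is a functor $E\to\Set$. Objects of $E$ are called \emph{points}, and elements of the species are called \emph{witnesses}. The \textbf{support} consists of the points having a witness.

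Let $\Sym(X)$ be the groupoid of finite families of objects of $X$. A morphism is a bijection of index sets together with a morphism of $X$ for each index. A \textbf{generalized species} $X\to Y$ is a species on $\Sym(X)\times Y$. Composition is given by
\begin{equation}\label{eq:comp}
(g\circ f)((x_i)_{i\in I},z)=\int^{(y_k)_{k\in K}} g((y_k)_k,z)\times\sum_{c:I\to K}\ \prod_{k\in K}f((x_i)_{c(i)=k},y_k).
\end{equation}
This defines a cartesian closed bicategory $\Esp$, whose products are disjoint unions and whose exponentials are $X\Rightarrow Y=\Sym(X)\times Y$ \cite{FGHW08}. A generalized species is \textbf{strict} if it has no witness at the empty family, that is, if it sends the empty species $\bot$ to itself.

\subsection{Types and their points}

Fix a finite set of atoms, also called \emph{sorts}. Every map between sorted sets below is required to preserve sorts.

\begin{defi}
An \textbf{arena} is a countable rooted tree of \emph{moves}, each with a sort. Moves at even depth, including the root, are O-moves. The others are P-moves.

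A \textbf{forest} over an arena $A$ is a finite forest $F$ with a map to $A$ that preserves parents and sends roots to the root. Each node inherits the polarity and sort of its move. A \textbf{position} is a forest with exactly one tree.
\end{defi}

We write $O(F)$ and $P(F)$ for the nodes of each polarity, and $\pa(w)$ for the parent of $w$. Maps of forests preserve moves and parents. Any finite set with moves and parents compatible with $A$ is a forest, since passing to the parent decreases depth.

The simple type $A_1\to\dots\to A_k\to\alpha$ is the finite arena with a root of sort $\alpha$ and immediate subtrees $A_1,\dots,A_k$. Every type with products is naturally isomorphic to a product of such types, so products need no separate treatment.

A \textbf{valuation} $X$ assigns a groupoid $X_\alpha$ to each atom. A \emph{labelling} of a sorted set in $X$ gives each element of sort $\alpha$ an object of $X_\alpha$. Let $A(X,Y)$ be the groupoid of triples $(p,x,y)$, where $p$ is a position, $x$ labels $P(p)$ in $X$, and $y$ labels $O(p)$ in $Y$. Its morphisms are isomorphisms of positions together with morphisms between corresponding labels. For a simple type,
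\[
A(X,Y)\simeq A_1(Y,X)\Rightarrow\dots\Rightarrow A_k(Y,X)\Rightarrow Y_\alpha ,
\]
so $A(X,X)$ is the interpretation of $A$ in $\Esp$.

A point of a term in context consists of a result and a family of \emph{resources}, each a point of the type of some variable. Abstraction only regroups these data. For applications, \eqref{eq:comp} and the Yoneda lemma give the \textbf{head rule}. A witness of $z\,N_1\dots N_k$, at an atomic result $y$, consists of:
\begin{enumerate}
\item a resource $u$ for $z$, and a morphism from the label of its root to $y$;
\item a distribution of all other resources among the immediate subtrees $v$ of $u$;
\item for each such $v$, lying in the $i$th argument, a witness of $N_i$ with result $v$ and with the resources given to $v$.
\end{enumerate}

\subsection{Innocent strategies}

\begin{defi}
A \textbf{view} on $A$ is a sequence of moves $o_0a_0\dots o_da_d$, with $d\geq0$, together with pointers $n_i\le i$. Here $o_0$ is the root, $o_{i+1}$ is a child of $a_i$, and $a_i$ is a child of $o_{n_i}$ with the same sort as $o_i$.

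An \textbf{innocent strategy} is a set $\sigma$ of views that is closed under non-empty even prefixes and \emph{deterministic}: two of its views that agree up to and including their last O-move are equal. It is \textbf{total} if it is non-empty and, for each $w\in\sigma$ and each child $o$ of the last move of $w$, it contains a view $w\,o\,a$.
\end{defi}

With one atom, these are the innocent strategies of \cite{HO00} without the bracketing condition. On a simple type, views are the branches of $\eta$-long B\"ohm trees. Thus innocent strategies are the B\"ohm trees, possibly infinite and possibly containing $\bot$. The finite total ones are the closed $\lambda$-terms modulo $\beta\eta$.

\subsection{The species of a strategy}

\begin{defi}
A \textbf{linked forest} is a forest $F$ with a bijection $\lambda:P(F)\to O(F)$. Its \textbf{links} are the pairs $\ell=(\ell^-,\ell^+)$ with $\ell^-=\lambda(\ell^+)$. We call $\ell$ a \emph{root link} if $\ell^-$ is a root.
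\begin{itemize}
\item The \textbf{cause} of a non-root link $\ell$ is the link $k$ with $k^+=\pa(\ell^-)$.
\item The \textbf{binder} of $\ell$ is the link $k$ with $k^-=\pa(\ell^+)$.
\item The link $\ell$ is \textbf{grounded} if iterating causes leads from $\ell$ to a root link. The links met on the way, both ends included, form its \textbf{chain}.
\end{itemize}
A linked forest is \textbf{correct} if every link is grounded and has its binder on its chain.
\end{defi}

In a correct linked forest both halves of each link lie in the same tree, by induction on chains. Each link also has a view, given by the moves along its chain with binders as pointers. Conversely, we regard a view as a correct linked position with a single chain. An \textbf{expansion} of a set of views $\sigma$ is a correct linked position all of whose links have their view in $\sigma$.

\begin{exa}\label{ex:cycle}
At type $(o\to o)\to o\to o$, call the arguments $f$ and $x$. Take the position with one node for $x$ and one node for $f$, the latter having one child. Linking the root to $f$, and the child to $x$, gives a view of $\lambda fx.\,f\,x$. Linking the root to $x$, and the child to $f$, gives a link that is its own cause.
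\end{exa}

A \textbf{linking species} is a species $\Lambda$ on the groupoid of linked positions. For each valuation $X$ it gives a species on $A(X,X)$:
\begin{equation}\label{eq:inst}
\Lambda[X](p,x,y)=\sum_{\lambda:P(p)\cong O(p)}\Lambda(p,\lambda)\times\prod_{u\in P(p)}X(x_u,y_{\lambda u}).
\end{equation}
For an innocent strategy $\sigma$, let $\Lambda_\sigma$ be a singleton on the expansions of $\sigma$ and empty elsewhere. We set $\intr{\sigma}_X=\Lambda_\sigma[X]$.

Expansions are the normal resource terms of \cite{ER08}, in the game-theoretic form of \cite{TO16,BC21}. The next statement is essentially the rigid Taylor expansion of \cite{TAO17}.

\begin{prop}\label{prop:taylor}
If $\sigma$ is a finite B\"ohm tree of simple type, then $\intr{\sigma}_X$ is isomorphic to its denotation in $\Esp$.
\end{prop}
\begin{proof}
We use induction on $\sigma$, identifying a term in context with its closure. The tree $\bot$ has no witness and no expansion. Let $\sigma=\lambda\vec z.\,z\,N_1\dots N_k$. By the head rule, a witness selects a child $u$ of the root that plays $z$, with a morphism between their labels. It distributes the other subtrees of the root among the children $v$ of $u$. Let $p_v$ be the subtree at $v$, with the subtrees it receives grafted on its root. By induction, the rest of the witness is an expansion of the appropriate $N_i$ on each $p_v$, with a morphism for each link. Linking the root to $u$ then gives an expansion of $\sigma$.

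Conversely, an expansion of $\sigma$ determines $u$. Assign to both halves of each non-root link the child $v$ of $u$ through which its chain passes. By correctness, a node and its parent receive the same $v$ whenever both lie outside the root link. This recovers the distribution and the expansions on the $p_v$. The two constructions are inverse and natural.
\end{proof}

The pseudofunctor of \cite{COP25} is cartesian closed. So for a $\lambda$-term, $\intr{\sigma}_X$ at the terminal groupoid is the collapse of its concurrent strategy over the one-move game.

\section{Dinaturality in Generalized Species}\label{sec:dinat}

We now compute the two sides of the dinaturality equation. One of them splits O-nodes, and the other merges P-nodes.

\subsection{The action of a type on non-linear maps}

Let $h$ be a tuple of variables $h_\alpha:X_\alpha\to Y_\alpha$. The two functorial actions of $A=A_1\to\dots\to A_k\to\alpha$ are given by the terms
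\begin{align*}
\tout_A(z)&=\lambda\vec a.\;h_\alpha\big(z\;\tin_{A_1}(a_1)\dots\tin_{A_k}(a_k)\big),
& A(Z,h)&:A(Z,X)\to A(Z,Y),\\
\tin_A(z)&=\lambda\vec a.\;z\;\tout_{A_1}(a_1)\dots\tout_{A_k}(a_k),
& A(h,Z)&:A(Y,Z)\to A(X,Z).
\end{align*}
The dinaturality equation is $A(X,h)\circ\eta_X\cong A(h,Y)\circ\eta_Y$.

Write $X\Rightarrow Y$ for the disjoint union of the groupoids $X_\alpha\Rightarrow Y_\alpha$. A family of resources for $h$ is a map $\pi:S\to B$ of finite sorted sets, with $S$ labelled in $X$ and $B$ labelled in $Y$. The set $B$ indexes the calls to $h$, and $\pi^{-1}(b)$ indexes the uses that the call $b$ makes of its argument. Both sides of the equation are therefore species on $\Sym(X\Rightarrow Y)\times A(X,Y)$. We write its points as $(\pi,p)$, using $x$ for all labels in $X$ and $y$ for all labels in $Y$.

\begin{defi}\label{def:LR}
A \textbf{splitting} of $(\pi,p)$ is a bijection $\beta:B\to O(p)$ with a forest $F$ such that $O(F)=S$ and $P(F)=P(p)$. We require that $\beta\pi$ on O-nodes and the identity on P-nodes form a map $F\to p$.

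A \textbf{merging} of $(\pi,p)$ is a bijection $\gamma:P(p)\to S$ with a position $q$ such that $O(q)=O(p)$ and $P(q)=B$ as sorted sets. We require that the identity on O-nodes and $\pi\gamma$ on P-nodes form a map $p\to q$.

For species $\eta$ on $A(X,X)$ and $\eta'$ on $A(Y,Y)$, we set
\begin{align*}
L_Y(\eta)(\pi,p)&=\sum_{(\beta,F)}\ \prod_{b\in B}Y(y_b,y_{\beta b})\times\prod_{t\text{ tree of }F}\eta(t),\\
R_X(\eta')(\pi,p)&=\sum_{(\gamma,q)}\ \prod_{u\in P(p)}X(x_u,x_{\gamma u})\times\eta'(q),
\end{align*}
where $F$ and $q$ carry the given labels.
\end{defi}

\begin{prop}\label{prop:LR}
For a simple type $A$, the species $L_Y(\eta)$ and $R_X(\eta')$ are the denotations of $\tout_A(\eta)$ and $\tin_A(\eta')$ in the context $h$.
\end{prop}
\begin{proof}
We first describe the witnesses with result $p$ and resources $\pi$ for $h$, when $z$ is a variable.
\begin{enumerate}
\item[(a)] Let the resources for $z$ form a forest $F$. A witness of $\tout_A(z)$ is a map $f:F\to p$ bijective on P-nodes, with morphisms between the labels of corresponding P-nodes, and an isomorphism in $\Sym(X\Rightarrow Y)$ from $\pi$ to $f:O(F)\to O(p)$.
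\item[(b)] A witness of $\tin_A(z)$ requires a single resource $q$ for $z$. It is a map $f:p\to q$ bijective on O-nodes, with morphisms between the labels of corresponding O-nodes, and an isomorphism from $\pi$ to $f:P(p)\to P(q)$.
\end{enumerate}
We prove both by induction on $A$, noting that polarities in $A_i$ are opposite to those in $A$.

For (a), the head rule for $h$ matches one call with the root of $p$. The head rule for $z$ matches the inputs of this call bijectively with the roots of $F$. Each immediate subtree of a tree of $F$ then carries a witness of some $\tin_{A_i}(a_i)$. By (b), this witness consumes exactly one immediate subtree of $p$, and gives a map to it. Every resource is consumed once, so these maps assemble to the data in (a). Restricting those data to subtrees gives the inverse construction.

For (b), the variable $z$ occurs only in head position, so it has one resource $q$, whose root is matched with that of $p$. The immediate subtrees of $p$ are distributed among those of $q$, and (a) applies to each of the resulting forests. These data assemble to those of (b) in the same way.

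Finally, substituting $\eta$ for $z$ takes the coend over $F$ of the set in (a) multiplied by $\prod_t\eta(t)$. A witness in (a) identifies all nodes and labels of $F$ with those of $S\sqcup P(p)$. Each pair of a forest and such a witness is thus isomorphic, in a unique way, to exactly one pair for which this identification is the identity. So the coend is the sum defining $L_Y(\eta)$. The same argument applied to (b) gives $R_X(\eta')$.
\end{proof}

\subsection{Dinatural families}

Definition~\ref{def:LR} makes sense for every arena, and from now on $A$ is arbitrary. A point $(\pi,p)$ is \textbf{strict} if $\pi$ is surjective. These are the points that matter when $h$ is strict.

\begin{defi}\label{def:dinat}
A \textbf{family} of type $A$ gives a species $\eta_X$ on $A(X,X)$ for each valuation $X$. It is \textbf{dinatural} if $L_Y(\eta_X)\cong R_X(\eta_Y)$ for all $X,Y$. It is \textbf{$\bot$-dinatural} if these species are isomorphic on the full subgroupoid of strict points.
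\end{defi}

Generalized species between groupoids are isomorphic exactly when their analytic functors are \cite{Fio14}. So Definition~\ref{def:dinat} asks for isomorphisms $A(X,h)\circ\eta_X\cong A(h,Y)\circ\eta_Y$ natural in $h$, for all $h$ or for all strict $h$. We impose no coherence axioms, nor any compatibility between different pairs $X,Y$.

\section{From Symmetries to Links}\label{sec:links}

In this section we show that every solution has the form \eqref{eq:inst}, and translate dinaturality into an equation on $\Lambda$.

\subsection{Reading links from stabilizers}

Let $G$ be the valuation sending every atom to the one-object groupoid with group $\Z$. A bijection $\delta:I\to J$ of finite sets gives the subgroup
\[
\Delta_\delta=\{(g,g')\mid g_i=g'_{\delta i}\text{ for all }i\}\subseteq\Z^I\times\Z^J,
\]
and this subgroup determines $\delta$. If $\Z^I\times\Z^J$ acts on a set $E$, let $E\langle\delta\rangle$ be the set of orbits whose elements have stabilizer $\Delta_\delta$.

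The product $T_\delta$ of the hom-sets of $G$ along $\delta$ is a single orbit with stabilizer $\Delta_\delta$. Hence, for sets $E_\epsilon$ with trivial action,
\begin{equation}\label{eq:extract}
\Big(\sum_{\epsilon:I\cong J}T_\epsilon\times E_\epsilon\Big)\langle\delta\rangle\cong E_\delta .
\end{equation}
Both $E\langle\delta\rangle$ and \eqref{eq:extract} are natural in isomorphisms, including those that rename $I$ and $J$ compatibly with $\delta$.

\begin{prop}\label{prop:links}
Let $\eta'$ be a species on $A(G,G)$, and define a linking species by $\Lambda(p,\lambda)=\eta'(p)\langle\lambda\rangle$. If a species $\eta$ on $A(X,X)$ satisfies $L_G(\eta)\cong R_X(\eta')$ on strict points, then $\eta\cong\Lambda[X]$.
\end{prop}
\begin{proof}
Given a point $(p,x,x')$ of $A(X,X)$, let $S$ and $B$ be copies of $O(p)$, let $\pi$ be the identity, and label $S$ by $x'$. This defines a strict point $(\pi,p)$, functorially in $(p,x,x')$. The group $\Z^B\times\Z^{O(p)}$ acts on it by automorphisms. We apply $\langle\mathrm{id}\rangle$ to both sides of the hypothesis.

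On the left, \eqref{eq:extract} selects $\beta=\mathrm{id}$. This forces $F=p$, so we obtain $\eta(p,x,x')$.

On the right, there is one merging for each bijection $\gamma:P(p)\to O(p)$, and its position $q$ is $p$ with P-nodes renamed along $\gamma$. The group acts trivially on $\prod_uX(x_u,x'_{\gamma u})$, and $\eta'(q)\langle\mathrm{id}\rangle\cong\eta'(p)\langle\gamma\rangle$. So we obtain $\Lambda[X](p,x,x')$. All these identifications are natural in $(p,x,x')$.
\end{proof}

\subsection{The equation on links}

A \textbf{wired position} is a position $p$ with a map $\varphi:P(p)\to O(p)$, not necessarily bijective. It is \textbf{strict} if $\varphi$ is surjective. It determines a point $(\pi,p)$ over $G$, where $S$ is a copy of $P(p)$, $B$ is a copy of $O(p)$, and $\pi=\varphi$. By a splitting or merging of $(p,\varphi)$ we mean one of this point with $\beta$, respectively $\gamma$, the identity. We link each new node to the node that indexes it. Explicitly:

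\begin{itemize}
\item A \textbf{splitting} has one link for each $u\in P(p)$. Its P-half is $u$, and its O-half is a new copy of $\varphi u$, with the same move and parent. The only choice is the binder $j(u)\in P(p)$, subject to $\varphi(j(u))=\pa(u)$.
\item A \textbf{merging} has one link for each $v\in O(p)$. Its O-half is $v$, and its P-half is a new node $\hat v$. This node inherits the children of the nodes in $\varphi^{-1}(v)$, and must have the move and parent of each of them. If $\varphi^{-1}(v)$ is empty, we may choose any compatible parent and move of the sort of $v$.
\end{itemize}

Extend $\Lambda$ to linked forests by $\Lambda(F)=\prod_t\Lambda(t)$ if each link lies within a tree $t$ of $F$, and $\Lambda(F)=\emptyset$ otherwise. We obtain two species on the groupoid of wired positions:
\[
\Split_\Lambda(p,\varphi)=\sum_{F\text{ splitting}}\Lambda(F),
\qquad
\Merge_\Lambda(p,\varphi)=\sum_{q\text{ merging}}\Lambda(q).
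\]

\begin{prop}\label{prop:equation}
For a linking species $\Lambda$, the following are equivalent:
\begin{enumerate}
\item the family $(\Lambda[X])_X$ is dinatural;
\item $L_G(\Lambda[G])\cong R_G(\Lambda[G])$;
\item $\Split_\Lambda\cong\Merge_\Lambda$.
\end{enumerate}
The same holds for $\bot$-dinaturality, with (2) restricted to strict points and (3) to strict wired positions.
\end{prop}
\begin{proof}
Substitute \eqref{eq:inst} in Definition~\ref{def:LR}. On the left, the linkings of the trees of $F$ form a bijection $\gamma:P(p)\to S$. On the right, the linking of $q$ is a bijection $\beta:B\to O(p)$. Renaming $S$ and $B$ along these bijections gives natural isomorphisms
\begin{equation}\label{eq:expand}
\begin{aligned}
L_Y(\Lambda[X])(\pi,p)&\cong\sum_{\beta,\gamma}H_{\beta,\gamma}\times\Split_\Lambda(p,\beta\pi\gamma),\\
R_X(\Lambda[Y])(\pi,p)&\cong\sum_{\beta,\gamma}H_{\beta,\gamma}\times\Merge_\Lambda(p,\beta\pi\gamma),
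\end{aligned}
\end{equation}
where $H_{\beta,\gamma}=\prod_bY(y_b,y_{\beta b})\times\prod_uX(x_u,x_{\gamma u})$. So (3) implies (1), which implies (2).

For $X=Y=G$ we have $H_{\beta,\gamma}=T_{\beta\sqcup\gamma}$. Evaluating (2) at the point determined by $(p,\varphi)$ and applying \eqref{eq:extract} with $\delta=\mathrm{id}$ gives (3). The strict case follows because $\beta\pi\gamma$ is surjective exactly when $\pi$ is.
\end{proof}

\section{From Links to Strategies}\label{sec:time}

We now solve the equation $\Split_\Lambda\cong\Merge_\Lambda$. Call a linked forest $F$ \textbf{realized} if $\Lambda(F)\neq\emptyset$.

\subsection{Strategies are solutions}

\begin{prop}\label{prop:sound}
Let $\sigma$ be an innocent strategy and $\Lambda=\Lambda_\sigma$. Then $\Split_\Lambda$ and $\Merge_\Lambda$ have at most one witness at each wired position. Their supports agree on strict wired positions, and agree everywhere if and only if $\sigma$ is total.
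\end{prop}
\begin{proof}
Fix $(p,\varphi)$. In a splitting, the cause of the link $u$ is $\pa(\varphi u)$. In a merging, the cause of the link $v$ is $\varphi(\pa(v))$. These formulas involve no choices, and $\varphi$ preserves causes, root links and O-moves. So $u$ is grounded if and only if $\varphi u$ is, and then $\varphi$ maps the chain of $u$ bijectively onto the chain of $\varphi u$.

Consequently at most one splitting is correct. There is one exactly when every $\varphi u$ is grounded and has $\pa(u)$ on its chain. In a merging, the link $\varphi u$ has binder $\pa(u)$ and the P-move of $u$. So if some merging is realized, the correct splitting exists, and $u$ has the same view as $\varphi u$. This splitting is therefore realized.

Conversely, suppose a splitting is realized. If $\varphi u=\varphi u'$, then $u$ and $u'$ have the same O-move, and have the same cause or are both root links. By determinism they have the same view. Hence they play the same move, and
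\[
\pa(u)=\varphi(j(u))=\varphi(j(u'))=\pa(u').
\]
So the move and parent of $\hat v$ are consistently determined for each $v=\varphi u$, and $v$ gets the view of $u$. A link $v$ outside the image of $\varphi$ causes nothing, and it is the root link or has its cause in the image. At most one choice of $\hat v$ gives it a view in $\sigma$. There is one exactly when $\sigma$ responds to the O-move of $v$ after the view of its cause, taken to be empty for the root link. Thus at most one merging is realized, and one is if $\varphi$ is surjective or $\sigma$ is total.

If $\sigma$ is not total, take a view of $\sigma$, or the empty sequence, followed by an O-move with no response. This is a wired position with a realized splitting and no realized merging.
\end{proof}

\subsection{Unzipping}

For the converse we isolate two hypotheses on $\Lambda$. They concern only its support, so that we can use them again in Section~\ref{sec:rel}.
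\begin{enumerate}
\item[(H1)] A strict wired position has a realized splitting if and only if it has a realized merging.
\item[(H2)] If the grounded links of a realized position form a single chain, then it has no other links.
\end{enumerate}

Let $t$ be a linked position, $\ell$ a grounded link, and $D$ a set of links caused by $\ell$. Replace $\ell^+$ by two nodes with the same move and parent. Give the first the children belonging to links of $D$, give the second the other children, and wire both to $\ell^-$. The result is a strict wired position whose only merging is $t$. We call its splittings the \textbf{$(\ell,D)$-splittings} of $t$.

In each of them $\ell$ is replaced by two copies. Both have the cause of $\ell$, or both are root links. The first copy causes the links of $D$, and the second causes the other links that $\ell$ caused. The projection back to $t$ preserves moves, causes and binders. Each link whose image is bound by $\ell$ may choose either copy as its binder, and these choices enumerate the splittings.

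Let $k_0,\dots,k_d=\ell$ be the chain of $\ell$. To \textbf{unzip} $t$ along $(\ell,D)$, take a $(k_d,D)$-splitting. Then, for $i=d-1,\dots,0$, take a $(k_i,D_i)$-splitting of the result, where $D_i$ contains only the first copy of $k_{i+1}$. The last step produces a forest with two trees.

\begin{lem}\label{lem:unzip}
Assume (H1), and let $t$ be realized. Then $t$ can be unzipped along $(\ell,D)$ into two realized positions $t_1,t_2$. Each link on the chain of $\ell$ has one copy in each. Every other link has a single copy, and if it is grounded, this copy lies in $t_1$ exactly when its chain meets $D$.
\end{lem}
\begin{proof}
By (H1) we can choose a realized splitting at every step. In the final forest each link lies within one tree, and so in the same tree as its cause. The description follows from that of causes above.
\end{proof}

\begin{lem}\label{lem:correct}
Under (H1) and (H2), every realized position is correct.
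\end{lem}
\begin{proof}
Let $\ell$ be a grounded link of a realized position, and unzip along $(\ell,\emptyset)$. The two copies of $\ell$ lie in different trees, so they have different binders. The binder of $\ell$ therefore has two copies, and so lies on the chain of $\ell$.

Now suppose some realized position has an ungrounded link. Choose such a position with as few grounded links as possible. By (H2), some grounded link $\ell$ causes two distinct links $k,k'$. Unzip along $(\ell,\{k\})$. The projection preserves and reflects groundedness, and it is injective on each of $t_1,t_2$. Since $t_1$ misses $k'$ and $t_2$ misses $k$, both have fewer grounded links. One of them contains an ungrounded link, a contradiction.
\end{proof}

If $t$ is correct, exactly one $(\ell,D)$-splitting is correct: each link must choose the copy of $\ell$ on its own chain. So there is a unique unzipping through correct forests. Its tree $t_1$ is the restriction of $t$ to the chain of $\ell$ and the links whose chain meets $D$. Its tree $t_2$ is the restriction to the links whose chain avoids $D$. By Lemma~\ref{lem:correct}, the other splittings at each step are not realized. Hence, under (H1) and (H2), for correct $t$,
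\begin{equation}\label{eq:product}
t\text{ is realized}\iff t_1\text{ and }t_2\text{ are realized}.
\end{equation}

\begin{prop}\label{prop:support}
Under (H1) and (H2), the realized views form an innocent strategy $\sigma$, and the realized positions are exactly its expansions.
\end{prop}
\begin{proof}
For $D=\emptyset$, the position $t_1$ is the view of $\ell$. So Lemma~\ref{lem:correct} and \eqref{eq:product} show that every realized position is an expansion of $\sigma$. In particular $\sigma$ is closed under prefixes.

We prove the converse by induction on the number of links. An expansion that is a view is realized by definition. In any other expansion, some link $\ell$ causes two distinct links $k,k'$. Unzipping along $(\ell,\{k\})$ gives two smaller expansions, and \eqref{eq:product} applies.

For determinism, let $w,w'\in\sigma$ agree up to and including their last O-move. Glue them along all links but the last, or take their disjoint union if each has one link. The resulting linked forest $F$ consists of expansions, so it is realized. Identifying the last O-nodes of $w$ and $w'$ gives a strict wired position with $F$ as a splitting. By (H1) it has a merging. So the two last P-nodes have the same move and the same parent in this wired position, which means that $w=w'$.
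\end{proof}

\subsection{Symmetry excludes deadlocks}

It remains to prove (H2) and to count witnesses. Here we use the naturality of the isomorphism.

\begin{lem}\label{lem:sym}
Suppose $\Split_\Lambda\cong\Merge_\Lambda$ on strict wired positions. Then (H2) holds, and $\Lambda(w)$ is a singleton for each realized view $w$.
\end{lem}
\begin{proof}
Let $t$ be realized, with grounded links forming a chain $k_0,\dots,k_d$. We construct the stages $t=t^{d+1},t^d,\dots,t^0$ of an unzipping along $(k_d,\emptyset)$, with the following invariant. The forest $t^i$ is realized, and it has an automorphism $s_i$ that exchanges the two copies of each of $k_i,\dots,k_d$, fixes all other links, and acts as the identity on $\Lambda(t^i)$. We start with $s_{d+1}=\mathrm{id}$.

In $t^{i+1}$, the link $k_i$ causes exactly the two copies of $k_{i+1}$, or nothing if $i=d$. Let $(p,\varphi)$ be the wired position used to split $k_i$. It has an automorphism $s$ that exchanges the two copies of $k_i^+$ and acts as $s_{i+1}$ on all other nodes. Indeed $s_{i+1}$ exchanges the children of these copies, and fixes both their common parent and $k_i^-$.

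The automorphism $s$ acts on $\Merge_\Lambda(p,\varphi)=\Lambda(t^{i+1})$ as $s_{i+1}$, hence trivially. By naturality it acts trivially on $\Split_\Lambda(p,\varphi)$, which is non-empty. Choose a realized splitting $t^i$. Since $s$ fixes its witnesses, it sends this splitting to itself. So it induces an automorphism $s_i$ of $t^i$, which satisfies the invariant.

At the last stage, $s_0$ exchanges the two roots of $t^0$, and therefore its two trees. So it fixes no link, and $t$ has no link outside the chain. This proves (H2). Moreover both trees are copies of $t$, and $s_0$ acts on $\Lambda(t^0)\cong\Lambda(t)\times\Lambda(t)$ by swapping the factors. This action is trivial, so $\Lambda(t)$ is a singleton.
\end{proof}

\begin{prop}\label{prop:solve}
If $\Split_\Lambda\cong\Merge_\Lambda$ on strict wired positions, then $\Lambda\cong\Lambda_\sigma$ for an innocent strategy $\sigma$.
\end{prop}
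\begin{proof}
Hypothesis (H1) is immediate, and (H2) holds by Lemma~\ref{lem:sym}. By Proposition~\ref{prop:support}, $\Lambda$ has the support of some $\Lambda_\sigma$. Each step in the proof of \eqref{eq:product} is now a bijection, so $\Lambda(t)\cong\Lambda(t_1)\times\Lambda(t_2)$ as sets for correct $t$. Realized views have one witness by Lemma~\ref{lem:sym}. The induction in Proposition~\ref{prop:support} then shows that every expansion has one witness.
\end{proof}

\subsection{Full completeness}

We can now assemble the main theorem.

\begin{thm}\label{th:main}
Let $A$ be an arena.
\begin{enumerate}
\item A species $\eta$ on $A(G,G)$ is isomorphic to $\intr{\sigma}_G$ for an innocent strategy $\sigma$ if and only if $L_G(\eta)\cong R_G(\eta)$ on strict points. The strategy is unique. It is total if and only if $L_G(\eta)\cong R_G(\eta)$ on all points.
\item A family $\eta$ of type $A$ is $\bot$-dinatural if and only if there is an innocent strategy $\sigma$ with $\eta_X\cong\intr{\sigma}_X$ for all $X$. It is dinatural if and only if, in addition, $\sigma$ is total.
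\item There are natural transformations $\intr{\sigma}_X\to\intr{\tau}_X$ for all $X$ if and only if $\sigma\subseteq\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
Two species with the same support and at most one witness per point are isomorphic. So by Propositions~\ref{prop:equation} and~\ref{prop:sound}, the family $\intr{\sigma}$ is $\bot$-dinatural. By the same propositions it satisfies the unrestricted equation, whether at $G$ or at all valuations, exactly when $\sigma$ is total.

Let $\eta$ satisfy the equation in (1). Proposition~\ref{prop:links} with $X=G$ gives $\eta\cong\Lambda[G]$, and Propositions~\ref{prop:equation} and~\ref{prop:solve} give $\Lambda\cong\Lambda_\sigma$. For a $\bot$-dinatural family, apply this to $\eta_G$. Proposition~\ref{prop:links} then gives $\eta_X\cong\Lambda[X]$ for every $X$, with the same $\Lambda$.

For (3), an inclusion of strategies gives inclusions of species. Conversely, let $(p,\lambda)$ be a view in $\sigma$. It gives a witness of $\intr{\sigma}_G(p)$ with stabilizer $\Delta_\lambda$ in $\Z^{P(p)}\times\Z^{O(p)}$. The image of this witness has a stabilizer $\Delta_{\lambda'}\supseteq\Delta_\lambda$, where $(p,\lambda')$ is an expansion of $\tau$. These groups have the same order, so $\lambda'=\lambda$ and the view lies in $\tau$. This also proves uniqueness in (1).
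\end{proof}

Part (1) is a criterion for one morphism in one fixed model. Since $A$ may be infinite, the theorem also covers recursive types, such as the universal arena of the untyped $\lambda$-calculus, in which every move has countably many children.

\section{Relations and Finiteness Spaces}\label{sec:rel}

We turn to two cartesian closed categories without symmetries. In this section $A$ is a simple type, and dinaturality has its usual meaning: $A(X,h)\circ\eta_X=A(h,Y)\circ\eta_Y$ for every tuple of morphisms $h$.

\subsection{The relational model}

The objects of $\Rel$ are sets. A morphism $X\to Y$ is a set of pairs $([x_1,\dots,x_n],y)$, whose first component is a finite multiset. Passing from groupoids to their isomorphism classes, and from species to their supports, preserves composition and the cartesian closed structure. Write $|\sigma|_X$ for the support of $\intr{\sigma}_X$.

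By Proposition~\ref{prop:LR}, dinaturality says that the following are equivalent at each point $(p,x,y)$ of $A(X,Y)$.
\begin{enumerate}
\item[(L)] There are a forest $F$ of points of $\eta_X$ and a map $f:F\to p$, the identity on labelled P-nodes, with $([x_s\mid fs=v],y_v)\in h$ for all $v\in O(p)$.
\item[(R)] There are a point $q\in\eta_Y$ and a map $f:p\to q$, the identity on labelled O-nodes, with $([x_u\mid fu=b],y_b)\in h$ for all $b\in P(q)$.
\end{enumerate}

\begin{thm}\label{th:rel}
The map $\sigma\mapsto(|\sigma|_X)_X$ is a bijection from total innocent strategies on $A$ to dinatural families of type $A$ in $\Rel$.
\end{thm}
\begin{proof}
These families are dinatural by Theorem~\ref{th:main}. Conversely, let $\eta$ be dinatural. We use the sorted sets $P(p)$ and $O(p)$ as valuations. Let $\Lambda$ consist of the wired positions $(p,\lambda)$ with $(p,\lambda,\mathrm{id})\in\eta_{O(p)}$.

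\emph{Step 1.} Given a point $(p,x,x')$ of $A(X,X)$, take $Y=O(p)$ and $h=\{([x'_v],v)\mid v\in O(p)\}$. At the point $(p,x,\mathrm{id})$, the equivalence of (L) and (R) reads
\begin{equation}\label{eq:relinst}
(p,x,x')\in\eta_X\iff x=x'\lambda\text{ for some }(p,\lambda)\in\Lambda .
\end{equation}
Taking $x'$ bijective shows that $\Lambda$ is closed under isomorphism.

\emph{Step 2.} Let $(p,\lambda)\in\Lambda$. Take $X=P(p)$, $Y=O(p)$ and $h=\{([u],\lambda u)\mid u\in P(p)\}$. Then (R) holds at $(p,\mathrm{id},\mathrm{id})$. So (L) gives $x':O(p)\to P(p)$ with $\lambda x'=\mathrm{id}$ and $(p,\mathrm{id},x')\in\eta_X$. By \eqref{eq:relinst}, $x'$ is surjective. Hence $x'$ and $\lambda$ are bijections. We can thus regard $\Lambda$ as a linking species with at most one witness per point, and $\eta_X$ is the support of $\Lambda[X]$.

\emph{Step 3.} Let $(p,\varphi)$ be any wired position. Take $X=P(p)$, $Y=O(p)$ and
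\[
h=\{([u\mid\varphi u=v],v)\mid v\in O(p)\},
\]
and consider the point $(p,\mathrm{id},\mathrm{id})$. In (L), the O-nodes of $F$ over $v$ are labelled bijectively by $\varphi^{-1}(v)$. So by \eqref{eq:relinst}, (L) says that some splitting is realized. In (R), the P-nodes of $q$ are labelled bijectively by $O(p)$, by Steps 1 and 2, and the node labelled $v$ has fibre $\varphi^{-1}(v)$. So (R) says that some merging is realized. Thus $\Split_\Lambda$ and $\Merge_\Lambda$ have the same support on \emph{all} wired positions. In particular (H1) holds.

\emph{Step 4.} We prove (H2) by induction on the length of the chain. Let $t$ be realized, with grounded links forming a chain $k_0,\dots,k_d$. The node $k_d^+$ is a leaf, and deleting it gives a wired position with $t$ as a merging. So there is a realized splitting $F$. Its links are those of $t$ other than $k_d$, with the same causes. If $d>0$, the induction hypothesis applies to $F$. If $d=0$, then $F$ has no root and is therefore empty. In both cases $t$ has no link outside the chain.

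By Proposition~\ref{prop:support}, $\Lambda=\Lambda_\sigma$ for an innocent strategy $\sigma$. It is total by Step 3 and Proposition~\ref{prop:sound}. It is unique because a view $(p,\lambda)$ lies in $\sigma$ exactly when $(p,\lambda,\mathrm{id})\in|\sigma|_{O(p)}$.
\end{proof}

Step 4 replaces the symmetry argument by a use of non-strict maps. If we have neither, causal cycles survive.

\begin{exa}\label{ex:rel}
At the type of Example~\ref{ex:cycle}, let $\Lambda$ consist of the linked positions with exactly one $x$-node, that node being linked to the root. A strict wired position has a realized merging exactly when the nodes wired to the root are the $x$-nodes. The same condition is necessary for a realized splitting. It is also sufficient: let each $x$-link bind itself, and let one of them bind all the $f$-links.

By \eqref{eq:expand}, the supports of the $\Lambda[X]$ form a family in $\Rel$ that is dinatural for all strict maps. But it contains the cyclic linking of Example~\ref{ex:cycle}, with distinct labels on the two links. So it comes from no strategy.
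\end{exa}

\subsection{Finiteness spaces}

A finiteness space \cite{Ehr05} is a set with a family of \emph{finitary} subsets equal to its biorthogonal, two subsets being orthogonal when their intersection is finite. We need the following facts. The Kleisli category $\Fin$ is cartesian closed, and forgetting the finitary subsets is a faithful cartesian closed functor to $\Rel$. Finite subsets are always finitary, and finitary subsets are closed under finite unions. Finally, $\mathbb N$ with its finite subsets is a finiteness space $N$, on which the successor is a morphism.

\begin{thm}\label{th:fin}
Every dinatural family of type $A$ in $\Fin$ is the denotation of a closed simply-typed $\lambda$-term, unique up to $\beta\eta$. Hence the dinatural transformations between types in $\Fin$ compose, and form the free cartesian closed category on the atoms.
\end{thm}
\begin{proof}
The proof of Theorem~\ref{th:rel} uses only finite relations $h$, and only finite valuations apart from the given $X$. So it applies in $\Fin$, and gives a unique total $\sigma$ with $\eta_X=|\sigma|_X$ for all $X$. We show that $\sigma$ is finite.

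Interpret every atom as $N$. Let $c_k:N^k\to N$ be the union of the constant $0$ and the successors of the $k$ projections. For $B=B_1\to\dots\to B_k\to\alpha$, define by induction on types
\[
E_B=\lambda b_1\dots b_k.\;c_k\,(b_1\vec E)\dots(b_k\vec E),
\]
where each $\vec E$ lists the terms $E_C$ of the required argument types. These terms denote morphisms of $\Fin$. So $\eta_N\vec E$ is finitary in $N$, that is, finite.

Suppose $\sigma$ has a view with $d+1$ links, and let $M\subseteq\sigma$ be the finite B\"ohm tree of its prefixes. By induction on $d$, the term $M\vec E$ reduces to a term with a branch of $d+1$ nested constants $c_k$. Its relational denotation therefore contains $d$, and by monotonicity so does $\eta_N\vec E$. Thus the views of $\sigma$ have bounded length. Since $A$ is finite, $\sigma$ is finite, and so it is a $\lambda$-term.

Conversely, $\lambda$-terms denote morphisms of $\Fin$, and these are dinatural by Theorem~\ref{th:rel}. The last claim follows by currying.
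\end{proof}

\section{Some Consequences for Game Semantics}\label{sec:cons}

We finish by showing that Theorem~\ref{th:main} recovers the composition of strategies, and with it the game model of PCF.

\subsection{Composing dinatural families}

Dinatural transformations do not compose in general \cite{BFSS90}. In $\Esp$, for instance, the fixed point operator and the identity are total strategies, but applying the first to the second gives $\bot$. The $\bot$-dinatural families behave better.

Take finite lists of arenas as objects. A morphism from $\vec A$ to $\vec B$ is a tuple of innocent strategies, or of families, on the arenas $\vec A\to B_j$ obtained by grafting the $A_i$ under the root of $B_j$. We use two standard facts \cite{HO00,Cur98}. Composition of innocent strategies preserves directed unions, and on finite strategies it is substitution of B\"ohm trees followed by normalization.

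\begin{thm}\label{th:cat}
The $\bot$-dinatural families are closed under componentwise composition in $\Esp$. Up to componentwise isomorphism they form a category, isomorphic through $\intr{-}$ to the cartesian closed category of innocent strategies.
\end{thm}
\begin{proof}
By Theorem~\ref{th:main}, it suffices to show that $\intr{-}_X$ preserves composition and identities. Write $\sigma$ and $\tau$ as increasing unions of finite strategies $\sigma_n$ and $\tau_n$. These involve only finite subarenas, that is, simple types. So Proposition~\ref{prop:taylor} and the soundness of $\beta\eta$ in $\Esp$ give
\[
\intr{\tau_n}_X\circ\intr{\sigma_n}_X\cong\intr{\tau_n\circ\sigma_n}_X .
\]
Over a groupoid every subspecies is a summand. So by \eqref{eq:comp}, the left-hand sides form an increasing chain of subspecies, with union $\intr{\tau}_X\circ\intr{\sigma}_X$.

Fix a point $e$. It has finitely many linkings, so the right-hand side at $e$ is eventually $\intr{\tau\circ\sigma}_X(e)$. By \eqref{eq:inst} this set has finitely many orbits under $\mathrm{Aut}(e)$. The chain on the left is therefore stationary at $e$, and its union is isomorphic to $\intr{\tau\circ\sigma}_X(e)$ as an $\mathrm{Aut}(e)$-set. Choosing one point in each connected component gives an isomorphism of species.

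For identities, each point lies over finite subarenas, where Proposition~\ref{prop:taylor} applies to the $\eta$-long identity.
\end{proof}

\subsection{The game model of PCF}

Take a single atom. In the arena of a PCF type, each move is a question or an answer, and answers have no children. The type of natural numbers, for instance, is one question with countably many answers. An innocent strategy is \textbf{well-bracketed} if, in each of its views ending with an answer, that answer points to the last O-question. This too is a static property. Call a position \textbf{O-affine} if each P-question has at most one answer among its children, and \textbf{P-affine} if each O-question does.

\begin{prop}\label{prop:pcf}
An innocent strategy $\sigma$ is well-bracketed if and only if every O-affine position in the support of $\intr{\sigma}_G$ is P-affine.
\end{prop}
\begin{proof}
Let $\sigma$ be well-bracketed. In an O-affine expansion, consider a link $k$ whose O-half is a question. Any link answering it is reached from $k$ by causal steps through links whose O-half is an answer. By O-affinity these links form a single path, and a P-answer ends that path. So the question has at most one answer.

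Conversely, suppose a view of $\sigma$ ends with an answer pointing to $o_n$, and contains an O-question $o_i$ with $i>n$. Duplicate the part of the view from $o_i$ onwards. The result is an O-affine expansion in which $o_n$ has two answers.
\end{proof}

By Theorem~\ref{th:cat}, the model of PCF in \cite{HO00} is therefore isomorphic to the model of $\bot$-dinatural families satisfying this condition on their support. Hyland and Ong proved that the observational quotient of their model is fully abstract for PCF, so the same holds for this static presentation.

\section{Conclusion}

We have shown that generalized species already contain innocent game semantics. Once non-linear maps are allowed in the dinaturality equation, it forces a causal order on each witness, together with scoping, determinism and independence between copies. In finiteness spaces the same argument gives full completeness for the simply-typed $\lambda$-calculus, with no side condition.

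Some questions remain outside this method. Non-linear maps do not act on types built with $\otimes$ and $\multimap$, so our results concern the cartesian closed structure and not all of linear logic. The non-deterministic and parallel strategies of \cite{COP25} are not covered, and a lax form of dinaturality may be the right tool for them. Finally, we do not know whether the group of order two can be replaced by the trivial group in the definability criterion of Theorem~\ref{th:main}.

\end{document}
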